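\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb}
\title{\bf Semistable point sheaves and crepant small resolutions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\dD}{\mathcal{D}}
\newcommand{\eE}{\mathcal{E}}
\newcommand{\fF}{\mathcal{F}}
\newcommand{\mM}{\mathcal{M}}
\newcommand{\oO}{\mathcal{O}}
\newcommand{\pP}{\mathcal{P}}
\newcommand{\tT}{\mathcal{T}}
\newcommand{\zZ}{\mathcal{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\ii}{\sqrt{-1}\,}
\newcommand{\lr}{\longrightarrow}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Coh}{Coh}
\DeclareMathOperator{\Stab}{Stab}
\DeclareMathOperator{\FM}{FM}
\DeclareMathOperator{\Imm}{Im}
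\DeclareMathOperator{\Ree}{Re}
\DeclareMathOperator{\dist}{dist}
\newcommand{\Stabn}{\Stab_{\mathrm{n}}}
\newcommand{\Stabo}{\Stab_{\mathrm{n}}^{\circ}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{step}{Step}
\newtheorem{sstep}{Step}
\newenvironment{pf}{\par\noindent\textit{Proof}.}{\hfill$\square$\par\medskip}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Toda's theorem that the normalized stability
conditions of a three dimensional crepant small resolution have a component
which is divided into chambers by flops, and is a regular covering of the
complement of the affine root hyperplanes. We characterize the closure of a
chamber by one condition: all point sheaves on a birational model are
semistable of phase one. Wall-crossing then follows from a single exact
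triangle, on faces of every codimension at once. Neither perverse sheaves nor
noncommutative resolutions are used.
\end{abstract}

\section{Introduction}

Threefold flops were among the first geometric settings in which a component
of T.~Bridgeland's space of stability conditions~\cite{Brs} was determined.
This was done by Y.~Toda~\cite{To}, who showed that the component is
assembled from the complexified ample cones of birational models. The aim of
this paper is to prove his result, under the same hypotheses, by a simpler
argument.

\subsection{Crepant small resolutions}

Let $R$ be a three dimensional complete local Gorenstein $\CC$-algebra with
residue field $\CC$, and let
$$f\colon X\lr Y=\Spec R$$
be a projective resolution which is an isomorphism in codimension one. We
write $C=C_1\cup\dots\cup C_N$ for the reduced fiber over the closed point
$0$. As in~\cite{To}, we assume throughout:
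\begin{itemize}
\item for some hyperplane section $Y_0=\{t=0\}$ through $0$, the surface
$X_0=f^{-1}(Y_0)$ is smooth.
\end{itemize}
Let $\dD_{X/Y}\subset D^b(X)$ consist of the complexes supported on $C$. A
locally finite stability condition $(Z,\pP)$ on $\dD_{X/Y}$ is
\textit{normalized} if $Z(\oO_x)=-1$ for closed points $x\in X$. These form a
space $\Stabn(X/Y)$, and the central charge gives a map
$$\zZ_X\colon \Stabn(X/Y)\lr N^1(X/Y)_{\CC}.$$
Over the complexified ample cone there is a region $U_X$ whose points have
the standard heart. Its connected component is denoted by $\Stabo(X/Y)$.

\subsection{Viewpoints of the earlier proofs}

The proof in~\cite{To}, which is also outlined in~\cite[Section 5]{ICM}, is
based on hearts. Stability conditions are constructed on the walls from
perverse coherent sheaves and M.~Van den Bergh's list of simple
objects~\cite{VdB}. They are shown to be limits of points of $U_X$ by uniform
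estimates on Harder-Narasimhan factors. Faces of higher codimension then need
a further argument with the affine Weyl group.

Two other approaches are available. Y.~Hirano and M.~Wemyss~\cite{HW} removed
the assumption on $X_0$, and allowed $X$ to be singular, by means of the
mutation theory of modifying modules; see also~\cite{HH}. We do not treat
that generality. One can also compare a threefold with a surface inside it.
This method goes back to~\cite{To2}, and was recently developed by
I.~Enomoto~\cite{En} and R.~Fushimi~\cite{Fu}. Fushimi's base change theorem
for dg categories reduces the covering property to Bridgeland's theorem on
Kleinian singularities~\cite{BrKl}. To obtain Toda's statements in this way
one needs both of those theorems, and must still match the chambers and the
deck transformations with flop functors.

\subsection{The main results}

Let $\FM(X)$ be the set of pairs $(W,\Phi)$ in which
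$\Phi\colon D^b(W)\to D^b(X)$ is a composition of flop functors and line
bundle twists (Definition~\ref{FM}), and put $U(W,\Phi)=\Phi_*U_W$. The
following two statements are Theorems 1.1, 1.2 and 5.3 of~\cite{To}.

\begin{thm}\label{main1}
Any two of the regions $U(W,\Phi)$, $(W,\Phi)\in\FM(X)$, are equal or
disjoint. Their union $\mM$ lies in $\Stabo(X/Y)$, and
$\overline{\mM}=\Stabo(X/Y)$.
\end{thm}

Let $V(\Lambda_f)$ be the root system of the dual graph of $C$. We put
$$H_v=\{z\in N^1(X/Y)_{\CC}\mid z\cdot v\in\ZZ\},\qquad
\Omega=N^1(X/Y)_{\CC}\setminus\bigcup_{v\in V(\Lambda_f)}H_v.$$

\begin{thm}\label{main2}
The central charge defines a regular covering map
$$\zZ_X\colon\Stabo(X/Y)\lr\Omega,$$
whose Galois group is
$G^{\circ}=\{\Phi\mid (X,\Phi)\in\FM(X),\ \ch_1\Phi(\oO_X)=0\}$.
\end{thm}

Our proof works with the closed set
$$S_X=\{(Z,\pP)\in\Stabn(X/Y)\mid \oO_x\in\pP(1)
\mbox{ for all closed points }x\in X\}.$$
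It has two properties, and their proofs involve no topology. First, a point
of $S_X$ is determined by its central charge (Proposition~\ref{unique}).
Second, a point of $S_X$ with $\Imm Z(\oO_{C_i})=0$ also belongs to the
corresponding set for the flop at $C_i$ (Proposition~\ref{cross}). The reason
is that the new point sheaves are extensions of two objects of phase one.
Bridgeland's deformation theorem supplies boundary points of $U_X$, and
uniqueness forces $S_X=\overline{U}_X$. Thus we never construct a stability
condition on a wall by hand, prove that a given sequence converges, or move a
path into general position.

Testing a stability condition against point sheaves is an idea of
Bridgeland~\cite[Section 10]{BrK3}; see also~\cite{BM}. For K3 surfaces of
Picard rank one, the closure of the geometric chamber is described through
semistability of a point sheaf in~\cite{BB}. The passage from a bound on
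stable classes to a covering map is also taken from~\cite{BrK3,BrKl}. What
is added here is the use of Propositions~\ref{unique} and~\ref{cross} in
place of the analysis of hearts on the boundary.

We rely on the general theory of~\cite{Brs}, on classical facts about flops
recalled in Sections 3 and 6, and on the fact that the flop functor is an
equivalence, which is needed to state the theorems. No result of~\cite{To} is
assumed. The preliminary Lemmas~\ref{flop}--\ref{rigid} and~\ref{large} are
essentially known, and we include their proofs.

\section{Generalities}

We use the language of~\cite{Brs}. Let $\dD$ be a triangulated category whose
Grothendieck group is free of finite rank. A stability condition
$\sigma=(Z,\pP)$ amounts to the heart $\pP((0,1])$ of a bounded t-structure
together with a stability function having the Harder-Narasimhan property. On
a noetherian heart this property holds provided there is no infinite chain
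$E_1\supset E_2\supset\cdots$ with strictly increasing
phases~\cite[Propositions 2.4 and 5.3]{Brs}.

The space $\Stab(\dD)$ of locally finite stability conditions is Hausdorff.
If $\phi^{\pm}_{\sigma}(E)$ are the extreme phases of $E$, then
$$d(\sigma,\tau)=\sup_{E\neq0}\max_{\pm}
|\phi^{\pm}_{\sigma}(E)-\phi^{\pm}_{\tau}(E)|$$
tends to zero as $\tau\to\sigma$~\cite[Sections 6 and 8]{Brs}. In particular
$E\in\pP(1)$ is a closed condition. For $U\in\Hom(K(\dD),\CC)$ put
$$\|U\|_{\sigma}=\sup\{|U(E)|/|Z(E)| : E\mbox{ is $\sigma$-semistable}\}.$$
We call $\sigma$ \textit{full} if this is finite for all $U$. Fullness is
constant on connected components of
$\Stab(\dD)$~\cite[Proposition 6.3]{Brs}. We use the deformation theorem in
the following form.

\begin{thm}[{\cite[Theorems 1.2 and 7.1]{Brs}}]\label{deform}
A full stability condition $\sigma=(Z,\pP)$ is locally finite. It has an open
neighborhood which the central charge maps homeomorphically onto
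$\{Z' : \|Z'-Z\|_{\sigma}<1/3\}$.
\end{thm}

Let us explain the constant. Fullness, applied to integral coordinates on
$K(\dD)$, bounds $|Z|$ away from zero on semistable objects. Hence $\pP(I)$
has finite length for every interval $I$ of length less than one. By the
paragraph following it, \cite[Theorem 7.1]{Brs} then applies with any
$\epsilon<1/8$; see also~\cite[Theorem 2.4]{BrK3}. We take
$\sin\pi\epsilon=1/3$. The neighborhood is the set $B_{\epsilon}(\sigma)$
of~\cite[Section 6]{Brs}, on which the central charge is an injective local
homeomorphism by~\cite[Lemmas 6.2, 6.4 and Theorem 1.2]{Brs}.

\section{Geometry of flops}

This section fixes notation and states three lemmas, whose proofs are
collected in Section 6. Points $x\in X$ are always closed, and so lie on $C$.

\subsection{Roots and central charges}

The surface $X_0$ has trivial canonical bundle and is the minimal resolution
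of the rational double point $Y_0$. Its intersection form makes
$\Lambda_f=\bigoplus\ZZ[C_i]$ an even negative definite lattice. The set
$V(\Lambda_f)=\{v\mid(v,v)=-2\}$ is an ADE root system with simple roots
$[C_i]$. Degrees on the $C_i$ identify $\Pic(X)$ with the dual lattice of
$\Lambda_f$~\cite[Section 3.4]{VdB}. The ample cone $A(X/Y)$ in
$N^1(X/Y)=\Pic(X)\otimes\RR$ is the Weyl chamber
$\{\omega\mid\omega\cdot C_i>0\mbox{ for all }i\}$. For $A\subset N^1(X/Y)$
we write $A_{\CC}=\{\beta+\ii\omega\mid\omega\in A\}$.

Let $\Coh_C(X)$ be the standard heart of $\dD_{X/Y}$. The sheaves $\oO_x$ and
$\oO_{C_i}$ generate $K(\dD_{X/Y})$, and the support cycle $\ch_2$ together
with $\ch_3=\chi$ identifies this group with $\Lambda_f\oplus\ZZ$. So the
normalized central charges are the functions
$$Z_z(E)=z\cdot\ch_2(E)-\chi(E),\qquad z\in N^1(X/Y)_{\CC},$$
and by definition $\zZ_X(Z_z,\pP)=z$. Set
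$$\|z\|=\max_{v\in V(\Lambda_f)}|z\cdot v|,\qquad
\rho(z)=\min_{v\in V(\Lambda_f)}\dist(z\cdot v,\ZZ).$$
The function $\rho$ is $1$-Lipschitz for this norm and invariant under
translation by $\Pic(X)$, and $\Omega=\{\rho>0\}$.

\subsection{Standard equivalences}

Each $C_i$ has a contraction $g_i\colon X\to Y_i$ and a flop
$X_i^{\dag}\to Y_i$, which is again a crepant small resolution of
$Y$~\cite[Theorems 6.14 and 6.15]{KM}. Let $C_i^{\dag}$ be the flopped curve.
By~\cite{BO,Brf,Ch}, the Fourier-Mukai functor
$$\Phi_i\colon D^b(X_i^{\dag})\lr D^b(X)$$
whose kernel is the structure sheaf of $X_i^{\dag}\times_{Y_i}X$ is an
equivalence. It is called \textit{standard}.

\begin{defi}\label{FM}
A pair $(W,\Phi)$ belongs to $\FM(X)$ if $W$ is a crepant small resolution of
$Y$ and $\Phi\colon D^b(W)\to D^b(X)$ is a finite composition of standard
equivalences and tensor products with line bundles, taken on any intermediate
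resolutions. We put $c(\Phi)=\ch_1\Phi(\oO_W)\in\Pic(X)$.
\end{defi}

Functors are taken up to isomorphism, and resolutions up to their unique
isomorphism over $Y$. Strict transform of divisors identifies $\Pic(W)$ with
$\Pic(X)$. \textit{We always use it to identify $N^1(W/Y)$ with $N^1(X/Y)$.}

\begin{lem}\label{flop}
Let $W=X_i^{\dag}$.

(i) The pull-back $W_0$ of $Y_0$ is smooth. The roots of $W$ and of $X$ are
the same linear forms on $N^1(X/Y)$, and $A(W/Y)$ is the Weyl chamber
adjacent to $A(X/Y)$ across the wall $C_i^{\perp}$.

(ii) If $w\notin C_i^{\dag}$, then $\Phi_i(\oO_w)$ is a point sheaf. If
$w\in C_i^{\dag}$, there is an exact triangle
$$\oO_{C_i}(-1)[1]\lr\Phi_i(\oO_w)\lr\oO_{C_i}.$$
\end{lem}

By induction, every $W$ occurring in $\FM(X)$ satisfies our assumption and has
the same $\|\cdot\|$, $\rho$ and $\Omega$ as $X$. Whatever we prove for $X$
therefore applies to $W$.

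\begin{lem}\label{charge}
For $(W,\Phi)\in\FM(X)$ we have $Z_z\circ\Phi^{-1}=Z_{z+c(\Phi)}$.
\end{lem}

Thus $\Phi$ induces a homeomorphism
$\Phi_*\colon\Stabn(W/Y)\to\Stabn(X/Y)$ which covers translation by the
integral class $c(\Phi)$.

\begin{lem}\label{rigid}
If $(X,\Phi)\in\FM(X)$ and $\Phi$ takes point sheaves to point sheaves, then
$\Phi$ is the tensor product with a line bundle.
\end{lem}

\begin{rmk}\upshape
For a $(-1,-1)$-curve, the triangle in Lemma~\ref{flop} appears
in~\cite{Brf,ICM}. Its twists differ from those suggested by the perversity
conventions of~\cite{To}; compare the correction in~\cite[Appendix B]{To3}.
We compute it directly from the kernel.
\end{rmk}

\section{The chamber structure via point sheaves}

Here we prove Theorem~\ref{main1}. By Theorem~\ref{deform}, $\zZ_X$ is a local
homeomorphism on the open set of full normalized stability conditions. A
\textit{section} over $B\subset N^1(X/Y)_{\CC}$ will mean a continuous right
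inverse of $\zZ_X$ with values in this set. A section over an open set has
open image. Since the space is Hausdorff,
\begin{equation}\label{lift}
\mbox{sections over a connected set which agree at one point are equal.}
\end{equation}

\subsection{Stability conditions with the standard heart}

The construction below, and the use of the Riemann-Roch theorem on $X_0$,
follow~\cite[Sections 4 and 6]{To}.

\begin{lem}\label{large}
For $z\in A(X/Y)_{\CC}$, the pair $\sigma_z=(Z_z,\Coh_C(X))$ is a full
stability condition, and for every $z'$ we have
\begin{equation}\label{bound}
\|Z_{z'}-Z_z\|_{\sigma_z}\le\|z'-z\|/\rho(z).
\end{equation}
\end{lem}
\begin{pf}
We have $\Imm Z_z>0$ on one dimensional sheaves and $Z_z<0$ on non-zero
sheaves of finite length. The heart is noetherian. In a descending chain of
sheaves $\ch_2$ is eventually constant; from then on the quotients have
finite length, and the phase cannot increase. So $\sigma_z$ is a stability
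condition. Every root is effective up to sign, so $\rho(z)>0$.

A semistable sheaf has a finite filtration with stable factors of the same
phase, by induction on its length or on $\ch_2$. It is therefore enough to
test~(\ref{bound}) on a stable sheaf $E$. The function $t$ acts nilpotently on
$E$ and $\Hom(E,E)=\CC$, so $E$ is a sheaf on $X_0$. For $v=\ch_2(E)$, the
Riemann-Roch theorem and Serre duality give
$$-(v,v)=\chi_{X_0}(E,E)=2-\dim\Ext^1_{X_0}(E,E)\le2.$$
Hence $v$ is zero or a root. In the first case $Z_{z'}(E)=Z_z(E)$. In the
second, $|Z_{z'}(E)-Z_z(E)|\le\|z'-z\|$ and $|Z_z(E)|\ge\rho(z)$. This
proves~(\ref{bound}). Fullness follows because the $Z_{z'}$ span
$\Hom(K(\dD_{X/Y}),\CC)$.
\end{pf}

\begin{defi}
Let $U_X=\{\sigma_z\mid z\in A(X/Y)_{\CC}\}$, and let $S_X$ be the set of
$(Z,\pP)\in\Stabn(X/Y)$ with $\oO_x\in\pP(1)$ for all $x$. For
$(W,\Phi)\in\FM(X)$ put
$$U(W,\Phi)=\Phi_*U_W,\qquad S(W,\Phi)=\Phi_*S_W.$$
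\end{defi}

The set $S_X$ is closed. It contains $U_X$, since point sheaves are simple
objects of $\Coh_C(X)$. For $z_0\in\Omega$, let $B(z_0)\subset\Omega$ be the
open ball with center $z_0$ and radius $\rho(z_0)/7$.

\begin{cor}\label{ball}
Every point of $U(W,\Phi)$ lying over $B(z_0)$ belongs to the image of a
section over $B(z_0)$.
\end{cor}
\begin{pf}
By Lemma~\ref{charge} we may assume that the point is $\sigma_z\in U_X$. Let
$r$ be the radius of the ball. Then $\rho(z)>6r$, and $\|z'-z\|<2r$ for all
$z'\in B(z_0)$. Now apply~(\ref{bound}) and Theorem~\ref{deform}.
\end{pf}

\subsection{Uniqueness over the nef cone}

\begin{prop}\label{unique}
Let $\sigma=(Z,\pP)\in S_X$.

(i) The subcategories
$$\tT=\Coh_C(X)\cap\pP((0,1]),\qquad \fF=\Coh_C(X)\cap\pP(0)$$
form a torsion pair in $\Coh_C(X)$.

(ii) We have $\zZ_X(\sigma)\in\overline{A}(X/Y)_{\CC}$, and no other point of
$S_X$ has the same central charge.
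\end{prop}
\begin{pf}
(i) We claim that, for the standard t-structure,
\begin{equation}\label{amp}
\pP(>0)\subset\dD_{X/Y}^{\le0},\qquad \pP(<1)\subset\dD_{X/Y}^{\ge0}.
\end{equation}
If the top cohomology sheaf of $E\neq0$ is in degree $m$, there is a non-zero
map $E\to\oO_x[-m]$ for some $x$. The target is semistable of phase $1-m$, so
$E\in\pP(>0)$ forces $m\le0$. For the second inclusion we use the duality
$\DD=\mathbf{R}\mathcal{H}om(-,\oO_X)[2]$. It sends $\oO_x$ to $\oO_x[-1]$,
and it sends $\dD_{X/Y}^{\le0}$ into $\dD_{X/Y}^{\ge0}$ because $C$ has
codimension two. A non-zero map $\DD E\to\oO_x[-m]$ dualizes to a non-zero map
$\oO_x[m-1]\to E$, whose source has phase $m$. So $E\in\pP(<1)$ forces
$\DD E\in\dD_{X/Y}^{\le0}$, and the claim follows.

Now let $E\in\Coh_C(X)$. By~(\ref{amp}) there are no non-zero maps from
$\pP(>1)$ to $E$, or from $E$ to $\pP(<0)$. Hence $E\in\pP([0,1])$, and there
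is a triangle
$$T\lr E\lr F,\qquad T\in\pP((0,1]),\quad F\in\pP(0).$$
Again by~(\ref{amp}), $T\in\dD_{X/Y}^{\le0}$ and $F\in\dD_{X/Y}^{\ge0}$. The
long exact sequence of cohomology shows that both are sheaves. As
$\Hom(\tT,\fF)=0$, this proves (i).

(ii) From $\oO_{C_i}\in\pP([0,1])$ we get $\Imm Z(\oO_{C_i})\ge0$, which is
the first assertion. The heart of $\sigma$ contains $\tT$ and $\fF[1]$. Nested
hearts of bounded t-structures are equal, so it is the tilt~\cite{HRS} of
$\Coh_C(X)$ at $(\tT,\fF)$. Suppose that $\sigma'\in S_X$ has central charge
$Z$ and torsion pair $(\tT',\fF')$. The image of a map from $\tT$ to $\fF'$
lies in $\tT\cap\fF'$. This intersection is zero, since $Z$ is real and
positive on the non-zero objects of $\fF'$, and on no object of $\tT$. Thus
$\tT\subset\tT'$. By symmetry the torsion pairs agree, and $\sigma=\sigma'$.
\end{pf}

\subsection{Wall-crossing by flops}

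\begin{prop}\label{cross}
Let $\sigma\in S_X$ lie over $\beta+\ii\omega$, and assume
$\omega\cdot C_i=0$. Then $\beta\cdot C_i\notin\ZZ$. If $L\in\Pic(X)$ has
degree $k=\lfloor\beta\cdot C_i\rfloor$ on $C_i$, then
$$\sigma\in S(X_i^{\dag},(\otimes L)\circ\Phi_i).$$
\end{prop}
\begin{pf}
Write $\sigma=(Z,\pP)$. A proper quotient of $\oO_{C_i}(m)$ has finite length,
so it lies in $\tT$. By Proposition~\ref{unique} (i), the sheaf
$\oO_{C_i}(m)$ must therefore lie in $\tT$ or in $\fF$. Its central charge is
the real number $\beta\cdot C_i-m-1$. Hence either this number is negative
and $\oO_{C_i}(m)\in\pP(1)$, or it is positive and $\oO_{C_i}(m)\in\pP(0)$.
As $m$ is arbitrary, $\beta\cdot C_i\notin\ZZ$. Moreover
$$\oO_{C_i}(k)\in\pP(1),\qquad \oO_{C_i}(k-1)[1]\in\pP(1).$$
By Lemma~\ref{flop} (ii), $\Phi_i(\oO_w)\otimes L$ is a point sheaf or an
extension of these two objects. So it lies in $\pP(1)$ for every $w$.
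\end{pf}

Nothing was assumed about $\omega\cdot C_j$ for $j\neq i$. We can therefore
apply the proposition repeatedly without moving $\sigma$.

\begin{cor}\label{star}
Let $\sigma\in S(W,\Phi)$ lie over $z=\beta+\ii\omega$.

(i) For each Weyl chamber $A$ with $\omega\in\overline{A}$, there is
$(W',\Phi')\in\FM(X)$ such that $A(W'/Y)=A$ and $\sigma\in S(W',\Phi')$.

(ii) We have $z\in\Omega$.
\end{cor}
\begin{pf}
(i) By Proposition~\ref{unique} (ii), $\omega\in\overline{A}(W/Y)$. So we can
pass from $A(W/Y)$ to $A$ through adjacent Weyl chambers, crossing only root
hyperplanes which contain $\omega$: follow a general segment in a small ball
around $\omega$. At each crossing apply Proposition~\ref{cross} and
Lemma~\ref{flop} (i) to the current model.

(ii) Let $v$ be a root. If $\omega\cdot v\neq0$ then $z\notin H_v$. Otherwise,
a general point of $v^{\perp}$ near $\omega$ lies on a wall of a Weyl chamber
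$A$ with $\omega\in\overline{A}$. Take $(W',\Phi')$ as in (i). Then $\pm v$ is
the class of an irreducible exceptional curve of $W'$.
Proposition~\ref{cross} gives $(\beta-c(\Phi'))\cdot v\notin\ZZ$, so again
$z\notin H_v$.
\end{pf}

\subsection{The closure of $U_X$}

\begin{prop}\label{closure}
(i) The map $z\mapsto\sigma_z$ is a section over $A(X/Y)_{\CC}$.

(ii) We have $S_X=\overline{U}_X$, and $\zZ_X$ maps this set bijectively onto
$\overline{A}(X/Y)_{\CC}\cap\Omega$.
\end{prop}
\begin{pf}
(i) It suffices to show that $U_X$ is open, for then
$U_X\to A(X/Y)_{\CC}$ is a bijective local homeomorphism. Let
$\sigma_z=(Z,\pP)$ with $z=\beta+\ii\omega$. Choose $0<\eta<1/2$ with
$\tan\pi\eta\le\omega\cdot C_i$ for all $i$, and put $I=(1-\eta,1+\eta)$. A
semistable object with phase in $I$ is a sheaf of finite length, or else has
$|\Imm Z|\ge\tan\pi\eta$. In both cases $\Ree Z\le-1$. So $\Ree Z\le-1$ on
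all non-zero objects of $\pP(I)$.

Suppose that $\tau$ is normalized and $d(\sigma_z,\tau)<\eta/2$. The
Harder-Narasimhan factors of $\oO_x$ for $\tau$ lie in $\pP(I)$. Since
$Z(\oO_x)=-1$, there is only one factor, and its phase is one because $\tau$
is normalized. Thus $\tau\in S_X$. If also $\zZ_X(\tau)\in A(X/Y)_{\CC}$, then
$\tau\in U_X$ by Proposition~\ref{unique} (ii).

(ii) We know that $\overline{U}_X\subset S_X$. By Proposition~\ref{unique} and
Corollary~\ref{star}, $S_X$ injects into $\overline{A}(X/Y)_{\CC}\cap\Omega$.
It remains to find a point of $\overline{U}_X$ over each $z_0$ in this set.
Corollary~\ref{ball} gives a section $s$ over $B(z_0)$ whose image meets
$U_X$. By (i) and~(\ref{lift}), $s(z)=\sigma_z$ on the convex set
$B(z_0)\cap A(X/Y)_{\CC}$. Hence $s(z_0)\in\overline{U}_X$.
\end{pf}

In particular $U_X$ is connected, so $\Stabo(X/Y)$ is well defined. It
contains $S_X$ and all of its points are full.

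\subsection{Proof of Theorem~\ref{main1}}

Each $U(W,\Phi)$ is the image of a section over $A(W/Y)_{\CC}$, and its closure
is $S(W,\Phi)$. If two of these regions meet, they lie over the same Weyl
chamber, and they are equal by~(\ref{lift}). The rest is done in two steps.

\begin{step}
For $(W,\Phi)\in\FM(X)$ we have $\Phi_*\Stabo(W/Y)=\Stabo(X/Y)$. In particular
$\mM\subset\Stabo(X/Y)$.
\end{step}
\begin{pf}
It is enough to show that $S(W,\Phi)$ meets $S_X$ when $\Phi$ is a line bundle
twist or a standard equivalence. In the first case the two sets are equal. For
$\Phi_i$, define $z$ by $z\cdot C_i=1/2$ and $z\cdot C_j=\sqrt{-1}$ for
$j\neq i$. By Proposition~\ref{closure} there is a point of $S_X$ over $z$, and
by Proposition~\ref{cross} it lies in $S(X_i^{\dag},\Phi_i)$.
\end{pf}

\begin{step}
We have $\overline{\mM}=\bigcup_{(W,\Phi)}S(W,\Phi)=\Stabo(X/Y)$.
\end{step}
\begin{pf}
Let $\sigma\in\overline{\mM}$ lie over $z=\beta+\ii\omega$. Take a section $s$
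through $\sigma$ over an open ball $B$ around $z$, so small that for a Weyl
chamber $A$ it meets $\overline{A}_{\CC}$ only if $\omega\in\overline{A}$. If
the open set $s(B)$ meets $S(W,\Phi)$, then it meets $U(W,\Phi)$.
By~(\ref{lift}) and continuity we then have
\begin{equation}\label{local}
s(B\cap A(W/Y)_{\CC})\subset U(W,\Phi),\qquad
s(B\cap\overline{A}(W/Y)_{\CC})\subset S(W,\Phi).
\end{equation}
By the first inclusion, $s(B)$ meets at most one region over each of the
finitely many Weyl chambers. So $\sigma$ lies in the closure of a single
region, which proves the first equality. Now Corollary~\ref{star} (i) and the
second inclusion in~(\ref{local}) show that
$s(B\cap\overline{A}_{\CC})\subset\overline{\mM}$ whenever
$\omega\in\overline{A}$. The sets $B\cap\overline{A}_{\CC}$ cover $B$, so
$s(B)\subset\overline{\mM}$. Thus $\overline{\mM}$ is non-empty, open and
closed in the connected space $\Stabo(X/Y)$.
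\end{pf}

\section{The covering map and its Galois group}

\subsection{Proof of Theorem~\ref{main2}}

\begin{sstep}
The map $\zZ_X$ makes $\Stabo(X/Y)$ a covering space of $\Omega$.
\end{sstep}
\begin{pf}
The sets $S(W,\Phi)$ cover $\Stabo(X/Y)$, so the image lies in $\Omega$ by
Corollary~\ref{star} (ii). Let $z_0\in\Omega$, and let $\sigma\in\Stabo(X/Y)$
lie over $B(z_0)$. Take a section through $\sigma$ over a small ball inside
$B(z_0)$. Its image meets the dense set $\mM$, so by Corollary~\ref{ball}
and~(\ref{lift}) it extends over $B(z_0)$. Thus the preimage of $B(z_0)$ is a
union of images of sections over $B(z_0)$. These images are open, and are
equal or disjoint by~(\ref{lift}). Hence $B(z_0)$ is evenly covered. Finally,
$\Omega$ is the complement of a locally finite union of complex hyperplanes,
so it is connected and the map is onto.
\end{pf}

\begin{sstep}
The covering is regular, and its Galois group is $G^{\circ}$.
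\end{sstep}
\begin{pf}
By Lemma~\ref{charge} and Step 1 of the previous proof, $G^{\circ}$ is closed
under composition and acts by deck transformations. Fix $z\in A(X/Y)_{\CC}$,
and let $\sigma\in S(W,\Phi)$ be any point over $z$. Then $A(W/Y)=A(X/Y)$.
Hence $W=X$, both being the Proj of the section ring of a common ample
divisor. Composing $\Phi$ on the right with a line bundle twist does not
change $S(X,\Phi)$, so we may assume $c(\Phi)=0$. Then
$\sigma=\Phi_*\sigma_z$ by Proposition~\ref{unique} (ii). It follows that the
covering is regular and that $G^{\circ}$ surjects onto its Galois group.

If $\Phi\in G^{\circ}$ fixes $\sigma_z$, it preserves $\Coh_C(X)$ and permutes
the simple objects $\oO_x$. By Lemma~\ref{rigid} and $c(\Phi)=0$, it is the
identity. A monoid which surjects onto a group with trivial kernel is itself
a group, and the surjection is an isomorphism.
\end{pf}

\subsection*{Example}

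Suppose that $C$ is irreducible, as for the ordinary double point. Then
$\Omega=\CC\setminus\ZZ$, and $S_X$ lies over the closed upper half plane with
the integers removed. Over the interval $(k,k+1)$, the point sheaves of $X$
and those of its flop are extensions of the same two objects $\oO_C(k)$ and
$\oO_C(k-1)[1]$, in opposite orders. Along this interval $S_X$ is glued to
$S(X_1^{\dag},(\otimes\oO_X(k))\circ\Phi_1)$, which lies over the lower half
plane.

\section{Proofs of the geometric lemmas}

\subsection{Proof of Lemma~\ref{flop}}

We recall the local form of the flop from~\cite[Section 5]{Rei}. Let
$p=g_i(C_i)$. Since $R^1g_{i*}\oO_X=0$, the surface $\{t=0\}\subset Y_i$ is the
contraction of the $(-2)$-curve $C_i\subset X_0$, so it has an $A_1$ point at
$p$. Hence $\widehat{Y}=\Spec\widehat{\oO}_{Y_i,p}$ has an equation
$x_1x_2=x_3^2-h(t)$ with $h(0)=0$. The singularity is isolated and not
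factorial, so $h=q(t)^2\neq0$. The equation becomes $\det M=0$, where
$$M=\begin{pmatrix}x_1&x_3+q\\ x_3-q&x_2\end{pmatrix}.$$
Its two small resolutions are the subschemes
$$\widehat{X}=\{Ma=0\},\qquad\widehat{W}=\{bM=0\}$$
of $\widehat{Y}\times\PP^1$, where the homogeneous coordinates are written as
a column $a$ or a row $b$. Changing the sign of $q$ transposes $M$, so we may
assume that these are the base changes of $X$ and $W$ respectively.

(i) On the chart $b=(1,s)$ the equations of $\widehat{W}$ eliminate $x_1$ and
$x_3$, leaving the coordinates $x_2,s,t$. The other chart is similar. So $W_0$
is smooth along $C_i^{\dag}$, and elsewhere it agrees with $X_0$. Both
surfaces are crepant resolutions of $Y_0$, hence $W_0=X_0$, with $C_i^{\dag}$
corresponding to $C_i$. For the moment we identify the two root lattices in
this way.

Let $D$ be a divisor on $W$ and $D'$ its strict transform on $X$. Away from
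$p$ the matrix $M$ has rank one, and its image is both
$\oO^{\oplus2}/\ker M=\oO_{\widehat{X}}(1)$ and
$\ker b=\oO_{\widehat{W}}(-1)$. These bundles generate the Picard groups of
$\widehat{X}$ and $\widehat{W}$, so $D'\cdot C_i=-D\cdot C_i^{\dag}$. The
restrictions of $\oO(D')$ and $\oO(D)$ to $X_0=W_0$ agree off $C_i$, so
$D'|_{X_0}\sim D|_{W_0}+mC_i$ for some $m$. Intersecting with $C_i$ gives
$m=D\cdot C_i^{\dag}$. Therefore
$$D'\cdot v=D\cdot\bigl(v+(v,C_i)C_i\bigr)\qquad(v\in\Lambda_f).$$
So strict transform is dual to the simple reflection in $C_i$, as
in~\cite[Theorem 6.3]{Rei}. This reflection permutes the roots and carries the
fundamental chamber to its neighbor across $C_i^{\perp}$.

(ii) The case $w\notin C_i^{\dag}$ is clear. Let $w\in C_i^{\dag}$. The fiber
product $\Gamma=\widehat{W}\times_{\widehat{Y}}\widehat{X}$ is defined by
$Ma=0$ in $\widehat{W}\times\PP^1$. Near $w$ one row of $M$ is a multiple of
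the other. So $\Gamma$ is defined there by a single non-zero linear form in
$a$, whose coefficients vanish at $w$. Thus $\oO_{\Gamma}$ has a resolution
$\oO(-1)\to\oO$, flat over $\widehat{W}$, whose differential vanishes on
$\{w\}\times\PP^1$. The derived pull-back of $\oO_w$ to $\Gamma$ therefore has
just two cohomology sheaves, $\oO_{\PP^1}(-1)$ in degree $-1$ and
$\oO_{\PP^1}$ in degree $0$. The projection to $X$ embeds this $\PP^1$ as
$C_i$, and the triangle follows. \hfill$\square$

\subsection{Proof of Lemma~\ref{charge}}

If $P\in D^b(X)$ has rank one, then $Z_{\ch_1P}=-\chi(P,-)$, as one checks on
the generators $\oO_x$ and $\oO_{C_i}$. Over $Y\setminus\{0\}$ a standard
equivalence is the identity, so there $\Phi$ is the tensor product with a line
bundle. As $C$ has codimension two, for $L\in\Pic(W)$ the complex $\Phi(L)$ has
rank one and $\ch_1\Phi(L)=\ch_1L+c(\Phi)$. The equality
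$\chi(L,\Phi^{-1}E)=\chi(\Phi(L),E)$ now proves the formula for $z=\ch_1L$.
Both sides are complex affine functions of $z$, so it holds for all $z$.
\hfill$\square$

\subsection{Proof of Lemma~\ref{rigid}}

We adapt the usual argument~\cite[Corollary 5.23]{Huy}. The kernel $\eE$ of
$\Phi$ is a bounded complex whose cohomology sheaves are finite extensions of
coherent sheaves on $X\times_YX$. Indeed this holds for the generators and is
preserved by convolution. Let $\pi$ be the projection to the source factor.
The derived restriction of $\eE$ to $\pi^{-1}(x)$ is the point sheaf
$\Phi(\oO_x)$. So the support of $\eE$ is proper over $X$ with finite closed
fibers, hence finite over $X$. Also $\mathbf{R}\pi_*\eE$ has derived fiber
$\CC$ at every closed point, so it is a line bundle $L$. It follows that $\eE$
is a sheaf with no non-zero local section supported over $0\in Y$. The ideal
of the diagonal annihilates $\eE$ over $Y\setminus\{0\}$, and therefore
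everywhere. Thus $\eE$ is the bundle $L$ on the diagonal, and
$\Phi\cong\otimes L$. \hfill$\square$

\end{document}
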